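# Positive representations with zero Casimirs in every Lie type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ip and Man constructed an irreducible positive representation of $\mathcal U_q(\mathfrak{sl}(n,\mathbb R))$ in which all Casimir elements vanish. We prove that such a representation exists for every simple Lie algebra. The generators are essentially self-adjoint on a common invariant domain and satisfy modular duality, for a suitable branch of $\log q$. In types $A_n$, $D_{2k}$ and $E_6$ every branch works. The proof constructs complementary series of positive representations in all types.

## 1. Introduction

### Setting

Let $\mathfrak g$ be a simple Lie algebra of rank $n$, with $N$ positive roots, Weyl group $W$ and Cartan matrix $(a_{jk})$. Let $d_j\in\{1,\frac12,\frac13\}$ be the multipliers, and let $\chi_1,\dots,\chi_n$ be the fundamental characters. Fix a $W$-invariant norm on the real Cartan subalgebra $\mathfrak h_{\mathbb R}$. For $b>0$ put
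$$q=e^{\pi\mathrm i b^2},\qquad b_j=\sqrt{d_j}\,b,\qquad q_j=e^{\pi \mathrm i b_j^2}.$$
In the theorems we assume $b^2\notin\mathbb Q$.

As in [IM], $\mathcal U_q(\mathfrak g_{\mathbb R})$ is the $*$-algebra with self-adjoint generators $e_j,f_j,K_j^{\pm1}$. The $K_j$ commute, the Serre relations hold, and
$$K_je_k=q_j^{a_{jk}}e_kK_j,\quad K_jf_k=q_j^{-a_{jk}}f_kK_j,\quad [e_j,f_k]=\delta_{jk}(q_j-q_j^{-1})(K_j^{-1}-K_j).$$
Let $C_1,\dots,C_n$ be the generalized Casimirs of [I2, IM]. They involve fixed roots of the $K_j$.

The algebra and its Casimirs depend on $b$ only through $e^{\pi\mathrm i b^2/m}$, for an integer $m=m(\mathfrak g)$. Call $\beta>0$ a *branch* of $b$ if $\beta^2\in b^2+2m\mathbb Z$. All branches define the same $*$-algebra with the same Casimirs.

**Definition.** A *positive representation at $b$* assigns to each $g\in\{e_j,f_j,K_j\}$ a positive injective self-adjoint operator $\mathbf g$ on a nonzero separable Hilbert space. Writing $\tilde{\mathbf g}=\mathbf g^{1/b_j^2}$, we require the following.

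- **(P1)** There is a common invariant core $\mathcal D$ for all $\mathbf g$, all $\tilde{\mathbf g}$, and all rational powers of $\mathbf K_j$ and $\tilde{\mathbf K}_j$.
- **(P2)** On $\mathcal D$ the $\mathbf g$ satisfy the relations above. The $\tilde{\mathbf g}$ satisfy the Langlands dual relations, with transposed Cartan matrix and parameters $e^{\pi\mathrm i/b_j^2}$. (These are the "transcendental relations".)
- **(P3)** The $\mathbf K_j$ commute strongly, and $\mathbf K_j^{\mathrm is}\mathbf e_k^{\mathrm it}=e^{-\pi\mathrm i b_j^2a_{jk}st}\,\mathbf e_k^{\mathrm it}\mathbf K_j^{\mathrm is}$. The same holds for $\mathbf f_k$ with the opposite sign.

The representation is *irreducible* if only scalars commute with all $\mathbf g^{\mathrm it}$. It has *weight* $\lambda\in\mathfrak h_{\mathbb C}$ if each $C_k$ acts on $\mathcal D$ by $\chi_k(e^{2\pi b\lambda})$.

### Previous results

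The standard positive representations [FI, I1] have real weights, so their Casimirs satisfy $C_k\ge\chi_k(1)$ [I2].

Ip and Man [IM] obtained $C_1=\dots=C_n=0$ in type $A$ by folding a cluster seed. In other types they fold type $A$ Levi subalgebras. This gives families of dimension less than $n$, with prescribed imaginary part. They write that for general types "it seems impossible to nullify all the central characters simultaneously".

Ip and Ye [IY] proved polynomiality of the folded generators. Ip and Tan [IT] gave a complete proof of irreducibility for the standard and zero-Casimir representations of type $A$. For $\mathfrak{sl}_2$, see Schmüdgen's classification [Sch] and Mazáč's complementary series of the modular double [M]. I know of no earlier complementary series in higher rank.

### New results

**Theorem 1.** For every simple $\mathfrak g$ and every $b$, the algebra $\mathcal U_q(\mathfrak g_{\mathbb R})$ has an irreducible positive representation with $C_1=\dots=C_n=0$. More precisely:

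(a) Such a representation exists at every branch $\beta>\beta_0$, where $\beta_0$ depends only on $\mathfrak g$.

(b) In types $A_n$, $D_{2k}$ and $E_6$, it exists at $b$ itself.

(c) For any $X$ in the split real form $\mathfrak g_{\mathbb R}$, the values $C_k=\chi_k(\exp X)$ occur in an irreducible positive representation at every sufficiently large branch.

This follows from two constructions of complementary series. Neither involves a change of branch.

**Theorem 2.** There is $\varepsilon>0$, depending on $\mathfrak g$ but not on $b$, with the following property. If $\bar\lambda\in W\lambda$ and $|\operatorname{Im}\lambda|<\varepsilon$, then there is an irreducible positive representation at $b$ of weight $\lambda$.

**Theorem 3.** Let $J$ be a set of pairwise non-adjacent Dynkin nodes. Let $\lambda_0\in\mathfrak h_{\mathbb R}$ and $y_j\in\mathbb R$ satisfy
$$\alpha_j(\lambda_0)=0,\qquad |y_j|<\tfrac12(d_jb+b^{-1})\qquad(j\in J).$$
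Then there is an irreducible positive representation at $b$ of weight $\lambda_0+\mathrm i\sum_{j\in J}y_j\alpha_j^\vee$.

**Scope.** Theorem 1 concerns the same algebra as [IM]. In part (a), however, the modular dual and the constants in (P3) are those of $\beta$. Outside the types in (b), I do not obtain zero Casimirs at a branch in $(0,1)$. I do not construct a folded cluster algebra: the generators act by the usual universally Laurent polynomials, with a complex central character. Irreducible representations are obtained as direct integral constituents of explicit ones.

**Method.** Following Kunze–Stein [KuS] and Knapp–Stein [KnS], we normalize the principal series by half an intertwiner and continue analytically. The main step is a boundedness criterion for products of quantum dilogarithms, uniform in $b$ (Lemma 6). Its proof uses coherent states, as in the time-frequency analysis of Fourier integral operators [CNR].

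## 2. Tame families of unitaries

Let $\mathcal H=L^2(\mathbb R^N)$, and let $V$ be the real span of the position and momentum operators. Write $[L,L']=\mathrm i\sigma(L,L')$. Give $V$ its standard Euclidean norm, so that $|L|=\max_{|L'|=1}\sigma(L,L')$. For $\xi\in V$ put $T_\xi=e^{\mathrm i\xi}$. Then
$$T_\xi^{-1}LT_\xi=L+\sigma(\xi,L).$$

Let $\mathcal W$ be the span of the functions $P(x)e^{-x^TAx+c\cdot x}$, where $P$ is a polynomial, $c\in\mathbb C^N$, and $A$ is symmetric with $\operatorname{Re}A>0$. It is invariant under the metaplectic group and under $e^L$ for all $L\in V_{\mathbb C}$.

**Lemma 4.** Let $\mathbf g$ be positive, injective and self-adjoint, and let $c\in\mathbb R$. A dense subspace $\mathcal D_0\subset\operatorname{Dom}\mathbf g^c$ that is invariant under all $\mathbf g^{\mathrm it}$ is a core for $\mathbf g^c$.

*Proof.* Suppose $u\perp(1+\mathbf g^c)\mathcal D_0$. Then $u\perp \mathbf g^{\mathrm it}(1+\mathbf g^c)\mathcal D_0$ for all $t$. Hence $u\perp h(\mathbf g)(1+\mathbf g^c)\mathcal D_0$ for every bounded Borel function $h$. Taking $h(x)=(1+x^c)^{-1}$ gives $u=0$. ∎

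In particular, $\mathcal W$ is a core for each $e^L$ with $L\in V$.

For $0<r\le1$, let $\mathcal E_r$ be the Banach space of vectors with
$$\|v\|_r:=\sup_{|L|\le r}\|e^Lv\|<\infty .$$
Let $\psi$ be the normalized standard Gaussian and put $\psi_\eta=T_\eta\psi$. Normalize Lebesgue measure on $V$ so that $v=\int\langle v,\psi_\eta\rangle\psi_\eta\,d\eta$. We have
$$\|T_\eta v\|_r\le e^{r|\eta|}\|v\|_r,\qquad |\langle v,\psi_\eta\rangle|\le\|\psi\|_1\|v\|_r\,e^{-r|\eta|}.\tag{1}$$
For the second bound, write $\langle v,\psi_\eta\rangle=\langle e^Lv,e^{-L}\psi_\eta\rangle$ with $|L|=r$ and $\sigma(\eta,L)=r|\eta|$.

By (1), the expansion of any $v\in\mathcal E_r$ converges absolutely in $\mathcal E_{r/2}$. Therefore
$$\mathcal E_r\text{ is contained in the closure of }\mathcal W\text{ in }\mathcal E_{r/2}.\tag{2}$$

**Definition.** Fix $M\ge1$. An *elementary factor* is a family
$$E(z)=e^{\mathrm i\phi(L+\ell(z))},\qquad z\in\mathbb R^p,$$
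where:

- $L\in V$ and the real linear form $\ell$ have norm at most $M$;
- $\phi$ is real on $\mathbb R$, and is holomorphic with $|\phi''|\le M$ on the strip $|\operatorname{Im}u|<1/M$.

An *$M$-tame family* is a product of at most $M$ elementary factors. It is *centered* if $\phi(0)=\phi'(0)=0$ in every factor.

No bound is imposed on $\phi(0)$ or $\phi'(0)$. Thus real shifts of the argument of $\phi$ do not affect $M$, and $e^{\mathrm it(L+\ell(z))}$ is tame uniformly in $t\in\mathbb R$. Inverses and products of tame families are tame. So is $T_{\ell(z)\xi}$, because $4\ell\xi=(\xi+\ell)^2-(\xi-\ell)^2$.

Given $\xi\in V$, put $a=\sigma(\xi,L)$ and $\phi_a(u)=\phi(a+u)-\phi(a)-\phi'(a)u$. Up to a constant phase,
$$E(z)T_\xi=e^{\mathrm i\phi'(a)\ell(z)}\;T_{\xi+\phi'(a)L}\;e^{\mathrm i\phi_a(L+\ell(z))}.$$
The map $\xi\mapsto\xi+\phi'(\sigma(\xi,L))L$ is a shear, so it is a measure-preserving bijection. Iterating, for every $M$-tame family $\Phi$ we obtain
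$$\Phi(z)T_\xi=c_\xi\,e^{\mathrm i\theta_\xi(z)}\,T_{\kappa(\xi)}\,\Phi_\xi(z).\tag{3}$$
Here $|c_\xi|=1$, $\theta_\xi$ is a real linear form, $\kappa$ is a measure-preserving bijection of $V$, and $\Phi_\xi$ is centered and $M$-tame.

**Lemma 5.** Given $M$ and $r$, there are $r',C>0$ with the following property. Every $M$-tame family extends to a holomorphic family of bounded operators $\mathcal E_r\to\mathcal E_{r'}$ on the complex ball $|z|<r'$. For centered families the norm is at most $C$.

*Proof.* By (3) with $\xi=0$ and by composition, it suffices to treat one centered factor. For such a factor $|\phi'(u)|\le M|u|$. So for real $x$ and $|\zeta|<1/M$,
$$|e^{\mathrm i\phi(x+\zeta)}|\le e^{M|\zeta|(|x|+|\zeta|)}\le 3\big(e^{M|\zeta|x}+e^{-M|\zeta|x}\big).\tag{4}$$

Choose $r'$ with $2M^2r'<1$ and $(1+2M^3)r'\le r$. For $|z|<r'$ and $|L'|\le r'$, put $\zeta=\ell(z)+\mathrm i\sigma(L',L)$. Then $|\zeta|\le2Mr'$. We claim that for $v\in\mathcal E_r$,
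$$e^{L'}e^{\mathrm i\phi(L+\ell(z))}v=e^{\mathrm i\phi(L+\zeta)}e^{L'}v.\tag{5}$$

For $|L'|+|L''|\le r$, the vector $e^{L''}e^{L'}v$ equals $e^{L''+L'}v$ up to a phase, as one sees by pairing with the core $\mathcal W$. So by (4), the right side of (5) is defined and has norm at most $6\|v\|_r$.

Now take $v\in\mathcal W$. If $L$ and $L'$ commute, (5) is clear. Otherwise we may take them to be multiples of one position operator and its momentum. Then (5) is the formula for an imaginary shift of a holomorphic function with Gaussian decay. The case $v\in\mathcal E_r$ follows by pairing with $\mathcal W$.

This proves the bound. Holomorphy follows from boundedness and holomorphy of the matrix coefficients against $\mathcal W$. ∎

For complex $z$ the operator $\Phi(z)$ is usually unbounded on $\mathcal H$. The next lemma shows that a first-order condition is enough to prevent this.

**Lemma 6.** Given $M$, there are $r,C>0$ with the following property. Let $\Phi(z)$, $z\in\mathbb R$, be $M$-tame, and suppose that
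$$\tfrac{d}{dz}\Phi(z)v\big|_{z=0}=0\qquad\text{for all }v\in\mathcal W.$$
Then $\Phi$ extends to a holomorphic $B(\mathcal H)$-valued function on $|z|<r$, with $\|\Phi(z)\|\le C$.

*Proof.* All constants below depend only on $M$. By (3),
$$\Phi(z)\psi_\xi=c_\xi e^{\mathrm i\theta_\xi z}T_{\kappa(\xi)}u_\xi(z),\qquad u_\xi(z)=\Phi_\xi(z)\psi .$$
By Lemma 5, $u_\xi$ is holomorphic on a disc $|z|<r$, and $\|u_\xi(z)\|_r\le C_1$ uniformly in $\xi$.

The hypothesis gives $\mathrm i\theta_\xi u_\xi(0)+u_\xi'(0)=0$. Since $\|u_\xi(0)\|=1$, Cauchy's estimate yields $|\theta_\xi|\le C_1/r$. Hence by (1),
$$|\langle\Phi(z)\psi_\xi,\psi_\eta\rangle|\le C_2\,e^{-r|\eta-\kappa(\xi)|}\qquad(|z|<r).$$

Since $\kappa$ preserves measure, this majorant has uniformly bounded integrals in each variable. By Schur's test, the form
$$(u,v)\mapsto\iint\langle u,\psi_\xi\rangle\,\langle\Phi(z)\psi_\xi,\psi_\eta\rangle\,\langle\psi_\eta,v\rangle\,d\xi\,d\eta$$
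is uniformly bounded on $\mathcal H$. It is holomorphic in $z$ by dominated convergence, and it equals $\langle\Phi(z)u,v\rangle$ for real $z$. ∎

## 3. The standard representations

### The quantum dilogarithm

For $|\operatorname{Im}z|<\frac12(b+b^{-1})$, Faddeev's function is
$$\varphi_b(z)=e^{\mathrm i\phi_b(z)}=\exp\Big(\frac14\int_{\mathbb R+\mathrm i0}\frac{e^{-2\mathrm izw}}{\sinh(bw)\sinh(w/b)}\frac{dw}w\Big).$$
The function $\phi_b$ is real on $\mathbb R$. We use the standard identities
$$\varphi_b(z-\tfrac{\mathrm i}2b^{\pm1})=(1+e^{2\pi b^{\pm1}z})\,\varphi_b(z+\tfrac{\mathrm i}2b^{\pm1}),$$
$$\varphi_b(z)\varphi_b(-z)=e^{\pi\mathrm iz^2+\pi\mathrm i(b^2+b^{-2})/12}.$$

**(D1)** *The function $\phi_b''$ is bounded on $|\operatorname{Im}z|\le\frac14$, uniformly in $b>0$.*

Indeed, differentiating the integral gives
$$\phi_b''(z)=\pi+2\int_0^\infty\omega(w)\frac{\sin 2zw}{w}\,dw,\qquad \omega(w)=\frac{bw}{\sinh bw}\cdot\frac{w/b}{\sinh (w/b)} .$$
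The function $\omega$ decreases from $1$, and $\omega(w)\le w/\sinh w$. For real $z$ the integral is uniformly bounded, by the second mean value theorem. For $z=x+\mathrm iy$ with $|y|\le\frac14$, use $|\sin2zw-\sin2xw|\le\frac w2\cosh\frac w2$.

**(D2)** *The function $\phi_b(z)$ is bounded for $\operatorname{Re}z\le0$, and $\phi_b(z)-\pi z^2$ is bounded for $\operatorname{Re}z\ge0$. The bounds are uniform on closed substrips, and for $b$ in a small complex neighborhood of any positive number.*

The first bound follows by moving the contour slightly upward. The second follows from the inversion identity.

### Algebraic input

A seed has frozen and mutable vertices, multipliers $d_k$, and a quantum torus with relations $X_kX_l=q^{-2w_{kl}}X_lX_k$. Two mutable vertices $a,a'$ are *twins* if $d_a=d_{a'}$ and $X_aX_{a'}^{-1}$ is central.

A *polarization* sends $X_k$ to $e^{2\pi bx_k}$, where $x_k=L_k+\ell_k$, the $L_k$ span $V$, $\ell_k\in\mathbb R$, and $[x_k,x_l]=w_{kl}/2\pi\mathrm i$. The $x_k$ do not depend on $b$.

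Suppose two polarizations have the same $L_k$ and agree on central monomials. Then they are conjugate by a unique $T_\xi$, and $\xi$ is linear in the differences of the $\ell_k$.

We use the following known facts about the cluster structure of the once-punctured disc with two marked points.

**(F1)** [I3, GS; see also IY, §3.] The Drinfeld double, which has independent generators $K_j'$ in place of $K_j^{-1}$, maps to the quantum torus of every seed, compatibly with mutations. Each generator is a self-adjoint Laurent polynomial, with coefficients Laurent in a root of $q$. The $K_j$ and $K_j'$ are monomials commuting with all mutable variables. Each of $e_j,f_j$ equals, in some seed, a single frozen variable of multiplier $d_j$.

**(F2)** [I3, I2; see also IM, §2.] Up to translation, the polarizations with $K_jK_j'=1$ are parametrized by $\lambda\in\mathfrak h_{\mathbb R}$, with $\ell_k$ linear in $\lambda$. They send $C_k$ to $\chi_k(e^{2\pi b\lambda})$. This is an algebraic identity, so it holds on $\mathcal W$ in every seed, for complex $\lambda$, and for every $b$ with $b^2\notin\mathbb Q$.

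**(F3)** [I1, I3, GS.] The variables $\tilde X_k=X_k^{1/b_k^2}$ form the corresponding seed for the Langlands dual algebra. In the seeds of (F1), each dual generator $\tilde g$ is the $1/b_j^2$-th power of the monomial $g$.

**(F4)** [GS.] For each $j$, some seed has a pair of twins whose transposition fixes all generators and acts on $\lambda$ as $s_j$. (The cluster transformation $s_j$ is a transposition conjugated by mutations.)

### Operators and intertwiners

A quantum mutation at $k$ is a monomial map composed with conjugation by a quantum dilogarithm of $X_k$. The monomial map transports polarizations. The conjugation corresponds to the unitary $\varphi_{b_k}(x_k/\sqrt{d_k})^{\pm1}$, with a sign fixed by conventions [FG]. The same unitary serves for the dual seed.

Fix an initial seed. For a mutation path $\gamma$ starting there, let $U_\gamma(\lambda)$ be the product of these unitaries. Let $\pi_{\gamma,\lambda}$ be the resulting polarization of the last seed.

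For each generator $g$, choose a path $\gamma(g)$ to a seed as in (F1), and define
$$\mathbf g_\lambda=U_{\gamma(g)}(\lambda)\;\overline{\pi_{\gamma(g),\lambda}(g)}\;U_{\gamma(g)}(\lambda)^{-1}.$$
For an operator $P$ in the list (P1), write $\pi_{\gamma,\lambda}(P)$ for the corresponding Laurent polynomial, or power of a monomial, acting on $\mathcal W$.

The unitaries $U_\gamma$ do not preserve $\mathcal W$, and we need all $b>0$. We therefore prove the required intertwining property directly.

**Lemma 7.** Let $b>0$ and $\lambda\in\mathfrak h_{\mathbb R}$.

(i) For every path $\gamma$, every $P$ in (P1) and every $v\in\mathcal W$,
$$P\,U_\gamma(\lambda)v=U_\gamma(\lambda)\,\pi_{\gamma,\lambda}(P)v.$$
In particular, $\mathbf g_\lambda$ can be computed in any seed in which $g$ is a monomial.

(ii) For each $j$ there are a path $\gamma_j$ and a vector $\xi_j\in V$, independent of $b$ and $\lambda$, such that
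$$A_j(\lambda)=U_{\gamma_j}(s_j\lambda)\,T_{\alpha_j(\lambda)\xi_j}\,U_{\gamma_j}(\lambda)^{-1}$$
conjugates each $\mathbf g_\lambda$ to $\mathbf g_{s_j\lambda}$. If $s_j\lambda=\lambda$, then $A_j(\lambda)=1$.

*Proof.* Let $U$ be a finite product of mutation unitaries and translations which formally carries a polarized expression $\pi'(g)$ to $\pi(g)$. We claim that
$$\langle U\pi'(g)v,v'\rangle=\langle Uv,\pi(g)v'\rangle\qquad(v,v'\in\mathcal W).\tag{6}$$

First let $b$ be small. By (D1) and Lemma 5, the successive factors of $U$ send $v$ into spaces $\mathcal E_r$ whose radii do not depend on $b$. Only finitely many monomials occur along the path, and their exponents are $O(b)$. So (5) applies to each of them.

For one mutation unitary $E$ at $k$, formula (5) and the difference equation give $XEu=E\,\rho_X(X_k)Xu$ for $u\in\mathcal E_r$. Here $\rho_X$ is the rational function in the algebraic mutation formula for the monomial $X$. Its denominator is a nonzero polynomial in $X_k$, hence an injective operator. We may therefore clear denominators and use the Laurent identity for $g$. Doing this at each step proves (6) for small $b$.

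By (D2), each mutation unitary is norm-analytic in $b\in(0,\infty)$. Both sides of (6) are thus real analytic in $b$, and (6) holds for all $b$. Starting from large $b$ instead proves (6) for $\tilde g$.

If $\pi(g)$ is a monomial, then $\mathcal W$ is a core for it, and (6) says that $\overline{\pi(g)}\,Uv=U\pi'(g)v$. With (F3), this gives (i) for $\mathbf g$ and $\tilde{\mathbf g}$. The case of powers of $\mathbf K_j$ is immediate, since they commute with the mutation unitaries.

For (ii), let $\gamma_j$ lead to the seed in (F4), with transposition $\tau$. The polarizations $\pi_{\gamma_j,\lambda}\circ\tau$ and $\pi_{\gamma_j,s_j\lambda}$ have the same $L_k$ and the same central character. They coincide when $\alpha_j(\lambda)=0$. So they differ by a translation of the form $T_{\alpha_j(\lambda)\xi_j}$.

Now apply (6) to the path that goes from the seed of $\gamma(g)$, through this translation, back to the seed of $\gamma(g)$. It shows that $A_j(\lambda)$ intertwines the two self-adjoint operators on a core, hence everywhere. ∎

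## 4. Analytic continuation and the proof of Theorem 2

**Proposition 8.** Let $\lambda(z)=\lambda_0+z\nu$ with $\lambda_0,\nu\in\mathfrak h_{\mathbb R}$. Let $\Omega$ be a disc or horizontal strip centered at $0$, and let $z_0\in\Omega$. Given unitaries $B(z)$ for real $z$, put
$$G_g(z,t)=B(z)\,\mathbf g_{\lambda(z)}^{\mathrm it}\,B(z)^{-1},\qquad \Theta_g(z)=B(z)\,U_{\gamma(g)}(\lambda(z)).$$
Here $\gamma(g)$ may be any path to a seed in which $g$ is a monomial. Assume:

(a) Each $G_g(\cdot,t)$ extends holomorphically to $\Omega$ with values in $B(\mathcal H)$, with bounds uniform in $t$ and locally uniform in $z$.

(b) For $v\in\mathcal W$, each $\Theta_g(z)v$ extends holomorphically to $\Omega$, and $\Theta_g(z_0)\mathcal W$ is dense.

(c) All $G_g(z_0,t)$ are unitary for one equivalent inner product on $\mathcal H$.

Then there is an irreducible positive representation at $b$ of weight $\lambda(z_0)$.

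*Proof.* **The operators.** The group law in $t$ and the relations (P3) hold for real $z$, hence on $\Omega$. Strong continuity in $t$ passes from real $z$ to $\Omega$ by Vitali's theorem. By (c) and Stone's theorem, $G_g(z_0,t)=\mathbf g^{\mathrm it}$ for a positive injective self-adjoint operator $\mathbf g$.

**The domain.** Let $P=\mathbf g^c$ be an operator in (P1), and let $h$ be any generator. For $l\geq1$, write
$$e^{cx-x^2/l}=\int k_{c,l}(t)e^{\mathrm itx}dt,\qquad k_{c,l}\in L^1(\mathbb R).$$
For real $z$ and $v\in\mathcal W$, Lemma 7(i) gives
$$\int k_{c,l}(t)\,G_g(z,t)\Theta_h(z)v\,dt=\int k_{0,l}(t)\,G_g(z,t)\Theta_h(z)\,\pi_{\gamma(h),\lambda(z)}(P)v\,dt .$$
The vector $\pi_{\gamma(h),\lambda(z)}(P)v$ is a finite combination of fixed vectors of $\mathcal W$ with entire coefficients. So both sides are holomorphic, and the identity holds at $z_0$.

Let $l\to\infty$. Since $P$ is closed,
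$$P\,\Theta_h(z_0)v=\Theta_h(z_0)\,\pi_{\gamma(h),\lambda(z_0)}(P)v .$$
Hence $\mathcal D=\sum_h\Theta_h(z_0)\mathcal W$ is invariant. By (F1)–(F3), the relations (P2) hold on $\mathcal D$, and the weight is $\lambda(z_0)$.

**The core property.** Write $\pi_{\gamma(g),\lambda}(g)=e^{2\pi b(L+\ell(\lambda))}$. The identity
$$G_g(z,t)\Theta_g(z)v=\Theta_g(z)\,e^{2\pi\mathrm ibt(L+\ell(\lambda(z)))}v$$
also continues to $z_0$. So the dense subspace $\Theta_g(z_0)\mathcal W$ is invariant under $\mathbf g^{\mathrm it}$. Lemma 4 now gives (P1).

**Irreducibility.** The list (P1) is countable. Choose an invariant subspace $\mathcal D_0\subset\mathcal D$ of countable dimension such that $(1+P)\mathcal D_0$ is dense for every $P$ in the list.

Decompose $\mathcal H$ as a direct integral over a maximal abelian subalgebra of the commutant of all $\mathbf g^{\mathrm it}$. Each $P$ decomposes, and almost every fiber is irreducible [D, Theorem 8.5.2].

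A countable total family of vectors is total in almost every fiber, and only countably many identities are involved. So in almost every fiber, the image of $\mathcal D_0$ is a common invariant core on which (P2) and the Casimir identities hold. The relations (P3) hold there for rational $s,t$, hence for all $s,t$. Any such nonzero fiber is the required representation. ∎

**Proof of Theorem 2.** Real weights are covered by Proposition 8 with $\nu=0$ and $B=1$. Otherwise write $\lambda=\lambda_0+\mathrm iy\nu$ with $|\nu|=1$ and $y>0$. After conjugating by $W$, we may assume that $\lambda_0$ is dominant.

By hypothesis, some $w\in W$ fixes $\lambda_0$ and sends $\nu$ to $-\nu$. It is a product of at most $N$ simple reflections, each fixing $\lambda_0$. Put $\lambda(z)=\lambda_0+z\nu$. Composing the intertwiners of Lemma 7(ii) gives unitaries $A(z)$ with
$$A(0)=1,\qquad A(z)\,\mathbf g_{\lambda(z)}\,A(z)^{-1}=\mathbf g_{\lambda(-z)}.\tag{7}$$
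Set
$$B(z)=A(z/2),\qquad R(z)=B(-z)A(z)B(z)^{-1}.$$

Only finitely many fixed mutation paths are involved. By (D1), the families $G_g(\cdot,t)$, $R$ and $\Theta_g^{\pm1}$ are therefore $M$-tame, with $M$ independent of $b$, $\lambda_0$, $\nu$ and $t$. So all radii below depend only on $\mathfrak g$. We check the hypotheses of Proposition 8 at $z_0=\mathrm iy$.

*Hypothesis (a).* For $v\in\mathcal W$, the function
$$F(z_1,z_2)=A(z_1)\,\mathbf g_{\lambda(z_2)}^{\mathrm it}\,A(z_1)^{-1}v$$
is analytic near $0$ by Lemma 5. By (7), $F(z,z)=F(0,-z)$. Hence $\partial_1F+2\partial_2F=0$ at the origin. It follows that $G_g(z,t)v=F(z/2,z)$ has zero derivative at $z=0$. Lemma 6 gives (a).

*Hypothesis (b).* By Lemma 5, for some $r$ and small $|z|$ we have holomorphic families of bounded maps
$$\Theta_g^{-1}(z):\mathcal E_1\to\mathcal E_r,\qquad \Theta_g(z):\mathcal E_{r/2}\to\mathcal H .$$
Their composite is the inclusion for real $z$, hence for complex $z$. By (2), the closure of $\Theta_g(z)\mathcal W$ contains $\mathcal E_1$. So it is all of $\mathcal H$.

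*Hypothesis (c).* At the origin, the partial derivatives of $A(z_1)A(z_2)A(z_3)^{-1}v$ are $A'(0)v$, $A'(0)v$ and $-A'(0)v$. Therefore
$$R'(0)v=(-\tfrac12+1-\tfrac12)A'(0)v=0.$$
By Lemma 6, $R$ is holomorphic and uniformly bounded on a fixed disc. Since $R(0)=1$, the Schwarz lemma gives $\varepsilon=\varepsilon(\mathfrak g)$ such that $\|R(z)-1\|\le\frac12$ for $|z|<\varepsilon$. We also take $\varepsilon$ smaller than the radii used above.

The identities
$$R(z)G_g(z,t)=G_g(-z,t)R(z),\qquad G_g(\bar z,t)^*=G_g(z,-t)$$
hold for real $z$, hence for $|z|<\varepsilon$. At $z=\mathrm iy$ they give
$$G_g(\mathrm iy,t)^*\,R(\mathrm iy)\,G_g(\mathrm iy,t)=R(\mathrm iy).$$
Taking adjoints, the same identity holds for $H=\frac12\big(R(\mathrm iy)+R(\mathrm iy)^*\big)$. Since $\frac12\le H\le\frac32$, the form $\langle H\cdot,\cdot\rangle$ is the required inner product. ∎

## 5. Proof of Theorem 3

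We need more detail about Ip's seed $\mathbf D$ attached to a reduced word of $w_0$. Write $j^*$ for the Dynkin involution.

**(F5)** [I3, I4; compare IM, §§4.1 and 5.] The seed $\mathbf D$ is obtained by gluing a quiver to its opposite along $2n$ pairwise non-adjacent mutable vertices $c_j,c_j'$ of multiplier $d_j$. These are the midpoints of the $f_j$-path and the $e_{j^*}$-path. Moreover:

- Each $f_k$ becomes a frozen variable after mutations along its own path. These avoid all $c_j'$.
- Each $e_k$ becomes a frozen variable after a change of reduced word and one mutation at $c'_{k^*}$. These mutations avoid all $c_j$.
- If the word begins with $j$, up to commuting letters, then $X_{c_j}X_{c_j'}$ is central. It acts by $e^{\pm2\pi b\alpha_j(\lambda)}$, after replacing $\lambda$ by $w_0\lambda$ if the labelling requires it.

We also use three general theorems on skew-symmetrizable cluster algebras.

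**(C1)** If any two members of a set of cluster variables lie in a common cluster, then the whole set does. The clusters containing a given set are connected by mutations that keep this set [CL].

**(C2)** A cluster monomial determines its factors [GHKK].

**(C3)** A coefficient-free cluster determines its seed up to relabelling, including the frozen part and the quantum variables [Na, BZ].

**Lemma 9.** Let $\Sigma$ be a seed with some disjoint pairs of twins. Let $g$ be a universally Laurent element that equals a frozen variable in a seed $\Sigma'$. Suppose the cluster of $\Sigma'$ contains one cluster variable from each pair. Then $g$ becomes a frozen variable after mutations of $\Sigma$ at vertices outside the pairs.

*Proof.* Set $q=1$, and let $p^*$ be the ensemble map to the coefficient-free cluster algebra. Computing in $\Sigma'$ shows that $p^*g$ is a cluster monomial. Its set of factors $S$ consists of the variables at the mutable neighbors of the frozen vertex.

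Let $\tau$ be the cluster automorphism that exchanges the two variables in every pair of $\Sigma$. It fixes $p^*X_k$ for every vertex $k$ of $\Sigma$, because twins have the same arrows. So it fixes $p^*g$, and $\tau S=S$ by (C2).

Let $S'$ be the union of $S$ and the variables in the pairs. Any two members of $S'$ lie together in the cluster of $\Sigma$, $\Sigma'$ or $\tau\Sigma'$. By (C1), some cluster contains $S'$. It can be reached from $\Sigma$ without mutating the pairs, and from $\Sigma'$ without mutating $S$. The latter mutations leave the frozen variable $g$ unchanged. Now apply (C3). ∎

**The seed.** Choose a reduced word beginning with the letters of $J$. Let $\Sigma_J$ be obtained from $\mathbf D$ by mutating at $c_j$ for all $j\in J$. Define $\Sigma_J'$ in the same way using the $c_j'$.

In both seeds, $(c_j,c_j')$ is a pair of twins for each $j\in J$. The two seeds differ by mutating both members of every pair.

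By (F5), Lemma 9 applies to each $f_k$ in $\Sigma_J$ and to each $e_k$ in $\Sigma_J'$. So, starting from $\Sigma_J$, each $e_k$ and $f_k$ becomes a frozen variable by moves of two kinds:

1. mutation at a vertex outside the pairs;
2. mutation at both members of one pair.

Let all the paths $\gamma(g)$ pass through $\Sigma_J$ and then consist of such moves.

**The transpositions.** Both kinds of move commute with the transposition $\tau_j$ of $c_j$ and $c_j'$. Hence $\tau_j$ fixes all $e_k$ and $f_k$. It then fixes $K_k'-K_k$, hence each of these two monomials, and hence the Casimirs.

By (F2), $\tau_j$ acts on $\lambda$ by a linear map preserving all $W$-orbits, so it acts as an element of $W$. By (F5), this element negates $\alpha_j$ and fixes its kernel. So it is $s_j$.

**The polarization.** In the polarization of $\Sigma_J$ with parameter $\lambda_0$, we have $x_{c_j}=x_{c_j'}$. Add $zy_j$ to one of these two operators and subtract it from the other.

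This change is odd under $\tau_j$. So it preserves $K_kK_k'=1$ and moves $\lambda$ along $\alpha_j^\vee$. By (F5), with the appropriate choice of signs the new parameter is
$$\lambda(z)=\lambda_0+z\sum_{j\in J}y_j\alpha_j^\vee .$$
The new polarization thus differs from the standard one of $\Sigma_J$ at $\lambda(z)$ by a translation $T_{z\xi}$. Put $B(z)=T_{z\xi}U_\gamma(\lambda(z))^{-1}$, where $\gamma$ is the path to $\Sigma_J$.

Both kinds of move preserve the following shape: each pair is polarized by $x\pm zy_j$, and all other variables are independent of $z$. A move of the first kind contributes a unitary independent of $z$. A move of the second kind contributes
$$\Big[\varphi_{b_j}\Big(\frac{x+zy_j}{\sqrt{d_j}}\Big)\,\varphi_{b_j}\Big(\frac{x-zy_j}{\sqrt{d_j}}\Big)\Big]^{\pm1}.\tag{8}$$

Let $\Omega$ be the strip on which $|y_j\operatorname{Im}z|<\frac12(d_jb+b^{-1})$ for all $j\in J$. It contains $z_0=\mathrm i$. By (D2), the operator (8) and its inverse are holomorphic and locally bounded on $\Omega$, because the terms linear in $x$ cancel in $(x+zy_j)^2+(x-zy_j)^2$. At $z=\mathrm i$ the operator (8) is unitary, because $\overline{\varphi_b(u)}=\varphi_b(\bar u)^{-1}$.

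Consequently
$$G_g(z,t)=Y_g(z)\,\mathbf m_g^{\mathrm it}\,Y_g(z)^{-1},\qquad \Theta_g(z)=Y_g(z)T_{z\xi}.$$
Here the monomial $\mathbf m_g$ is independent of $z$, the $Y_g^{\pm1}$ are holomorphic $B(\mathcal H)$-valued functions on $\Omega$, and $Y_g(\mathrm i)$ is unitary. Also $T_{z\xi}\mathcal W=\mathcal W$ for complex $z$. So Proposition 8 applies, with the original inner product. ∎

## 6. Proof of Theorem 1

Let $G$ be the compact simply connected group of $\mathfrak g$. Zeros of characters at torsion elements are a classical subject; see [Se]. I claim no novelty for the next lemma and prove it for completeness.

**Lemma 10.** There is $t\in G$ with $\chi_1(t)=\dots=\chi_n(t)=0$. In types $A_n$, $D_{2k}$ and $E_6$, one can take
$$t=\exp\Big(2\pi\mathrm i\sum_{j\in J}\theta_j\alpha_j^\vee\Big)$$
with the nodes of $J$ pairwise non-adjacent.

*Proof.* **Classical types.** Choose $t$ with the following polynomial $\det(1+xt)$ in the defining representation.

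| Type | $\det(1+xt)$ |
|---|---|
| $A_n$ | $1+x^{n+1}$ |
| $B_n$ | $(1-x^n)(1-x^{n+1})$ |
| $C_n$ | $1+x^2+\dots+x^{2n}$ |
| $D_n$, $n$ even | $(1-x^n)^2$ |
| $D_n$, $n$ odd | $(1-x^{n-1})(1-x^{n+1})$ |

The coefficients are the traces on the exterior powers $\Lambda^k$. So the fundamental characters of the form $\Lambda^k$, or $\Lambda^k-\Lambda^{k-2}$ in type $C$, vanish.

Let $\vartheta_l$ be the rotation angles. In type $B$, the spin character is $\prod2\cos(\vartheta_l/2)$, which vanishes because $-1$ is an eigenvalue. In type $D$, the sum and difference of the half-spin characters are $\prod2\cos(\vartheta_l/2)$ and $\prod2\mathrm i\sin(\vartheta_l/2)$. Both vanish because $\pm1$ are eigenvalues.

For the last assertion in type $A$, place conjugate eigenvalues next to each other. In type $D_{2k}$, take $J=\{1,3,\dots,n-3,n-1,n\}$ and the angles
$$2\pi\big(\tfrac1n,-\tfrac1n,\dots,\tfrac{k-1}n,-\tfrac{k-1}n,\tfrac12,0\big).$$

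**Types $G_2$, $F_4$, $E_8$.** Let $p=7,13,31$ respectively, and put $t=\exp(2\pi\mathrm i\rho^\vee/p)$. Weyl's formula gives
$$\chi_k(t)=\prod_{\alpha>0}\frac{\sin\big(\pi\langle\omega_k+\rho,\alpha^\vee\rangle/p\big)}{\sin\big(\pi\langle\rho,\alpha^\vee\rangle/p\big)}.$$
No denominator vanishes, since all heights are less than $p$. So it suffices to find, for each $k$, a coroot whose height plus $k$-th coefficient equals $p$. In the Bourbaki numbering of the coroot system, the following coroots cover all $k$:

- $G_2$: $32,\ 31$.
- $F_4$: $2342,\ 1342,\ 1242$.
- $E_8$: $23465432,\ 23465431,\ 23465421,\ 23465321,\ 23464321$.

**Type $E_6$.** On the subgroup $SU(6)$ of the $A_5$ subdiagram,
$$\mathbf{27}=\Lambda^2+2\Lambda^5,\qquad \mathbf{78}=\Lambda^1\Lambda^5+2\Lambda^3+2 .$$
Let $t\in SU(2)^3\subset SU(6)$ have the six primitive ninth roots of unity as eigenvalues. Then $\det(1+xt)=1-x^3+x^6$, so both characters vanish at $t$.

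The element $t^2$ is conjugate to $t$, and $\chi_{\mathbf{27}}(t^3)=6-6=0$. By Newton's identities, $\Lambda^2\mathbf{27}$ and $\Lambda^3\mathbf{27}$ have trace zero at $t$. These four representations and their duals include all the fundamental ones.

**Type $E_7$.** Use the homomorphisms $USp(8)\times U(1)\to E_6\times U(1)\to E_7$, under which
$$\mathbf{56}=(\Lambda^2-1)(u+u^{-1})+u^3+u^{-3},$$
$$\mathbf{133}=S^2+\Lambda^4-\Lambda^2+1+(\Lambda^2-1)(u^2+u^{-2}).$$
Take $t=(s,\mathrm i)$, where $s$ has angles $\frac\pi2,\frac\pi4,\frac\pi{10},\frac{3\pi}{10}$.

In $E_7$ every element is conjugate to its inverse. So $t$ is conjugate to $(s,-\mathrm i)$, which is $t$ times the nontrivial central element. Hence the three fundamental characters on which the center acts nontrivially vanish at $t$. The other four are
$$\mathbf{133},\qquad \Lambda^2\mathbf{133}-\mathbf{133},\qquad \Lambda^2\mathbf{56}-1,\qquad \Lambda^4\mathbf{56}-\Lambda^2\mathbf{56}.$$

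The traces of $s^2,s^4,s^8$ are $-1,-1,3$. Both $s$ and $s^2$ have the eigenvalue $\mathrm i$, so the function $\det(1+\mathrm i\,\cdot)=2-2\Lambda^2+\Lambda^4$ vanishes at both. It follows that $\chi_{\mathbf{133}}(t)=\operatorname{tr}s^2+1=0$.

At $s^2$ we get $(S^2,\Lambda^2,\Lambda^4)=(0,1,0)$, so $\chi_{\mathbf{133}}(t^2)=0$. At $s^4$ we get $\Lambda^2=-1$. The traces of $t,t^2,t^3,t^4$ on $\mathbf{56}$ are therefore $0,-2,0,-2$. By Newton's identities, $\Lambda^2\mathbf{56}$ and $\Lambda^4\mathbf{56}$ both have trace $1$. So all four characters vanish. ∎

**Proof of Theorem 1.**

(a) Conjugate the element of Lemma 10 to $\exp(2\pi\mathrm i\nu)$, with $\nu$ in the closed fundamental alcove. Its inverse also has all fundamental characters equal to zero, so it lies in the same conjugacy class. The alcove representative of the inverse is $-w_0\nu$. Hence $w_0\nu=-\nu$.

Thus $\lambda=\mathrm i\nu/\beta$ satisfies $\bar\lambda=w_0\lambda$. For $\beta>\beta_0:=|\nu|/\varepsilon$, Theorem 2 applies at $\beta$, because $\varepsilon$ does not depend on $\beta$. The Casimirs of the resulting representation are
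$$\chi_k(e^{2\pi\beta\lambda})=\chi_k(t)=0 .$$

(b) In Lemma 10 we may assume $|\theta_j|\le\frac12$. Apply Theorem 3 with $\lambda_0=0$ and $y_j=\theta_j/b$.

(c) The semisimple part of $X$ is conjugate to some $\mu\in\mathfrak h_{\mathbb C}$. Since $X$ is real, $\bar\mu\in W\mu$. Apply Theorem 2 at a large branch $\beta$, with $\lambda=\mu/(2\pi\beta)$. ∎
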